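\documentclass[11pt,a4paper]{article}
\usepackage[top=27mm, bottom=27mm, left=22mm, right=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ma}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A simpler proof of the Shangguan--Tamo bounds\\ for cancellative and union-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hypergraph is $t$-cancellative if the symmetric difference of two edges is never covered by $t$ other edges, and $t$-union-free if a set of at most $t$ edges is determined by its union. Write $C_t(n,r)$ and $U_t(n,r)$ for the largest sizes of such $r$-uniform hypergraphs on $n$ vertices. Shangguan and Tamo bounded both functions for all fixed $r,t\ge3$. In their full form, the lower bounds contain logarithmic factors whose proof rests on the theory of independent sets in uncrowded hypergraphs.

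We give a short, self-contained proof of all these bounds, in which the only probabilistic tool is the first moment. It replaces each logarithmic factor by a power of $n$. The main step is to choose the random edges from a slightly biased distribution, following an idea of Conlon, Lee and Sidorenko. A variant gives $C_3(n,5)=\Omega(n^{2+\delta})$ for some $\delta>0$, which answers a question of Shangguan and Tamo.
\end{abstract}

\section{Introduction}

An {\it $r$-graph} on $n$ vertices is a family $\ma H$ of $r$-element subsets, called {\it edges}, of an $n$-element set. It is {\it $t$-cancellative} if no $t+2$ distinct edges $A_1,\ldots,A_t,B,C$ satisfy $(\cup_{i=1}^tA_i)\cup B=(\cup_{i=1}^tA_i)\cup C$, or equivalently
\begin{equation}\label{eq-bad}
B\triangle C\subseteq A_1\cup\cdots\cup A_t.
\end{equation}
It is {\it $t$-union-free} if different subfamilies with at most $t$ edges have different unions. The maximum numbers of edges under these two conditions are denoted by $C_t(n,r)$ and $U_t(n,r)$.

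For general $t$, the two notions go back to F\"uredi \cite{Fur} and to Kautz and Singleton \cite{KS}, respectively. The early estimates came from comparison with cover-free families \cite{EFF,FF}. Shangguan and Tamo \cite{ST} improved them for $r,t\ge3$ by means of sparse hypergraphs. Recently, Liu, Shangguan and Zhang used conflict-free hypergraph matchings to find the asymptotics of $C_{2(s-1)}(n,sk)$ for $s,k\ge2$ \cite{LSZc}, and of $U_t(n,r)$ outside a few infinite families of parameters and one sporadic case \cite{LSZu}. The paper \cite{LSZc} also extends the cancellative bounds of \cite{ST}, without the logarithmic factor, to locally thin hypergraphs.

In this paper we give a simpler proof of the two main theorems of \cite{ST}, namely Theorems 1.1 and 1.3 there. We obtain them in the stronger forms stated next. No outside result is used in the proofs.

\subsection{$t$-cancellative $r$-graphs}

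Given $r$ and $t$, define integers $x,\rho,d$ and a rational number $h$ by
\begin{equation}\label{eq-par}
2r=(t+2)x+\rho,\quad 0\le\rho\le t+1,\qquad d=2r-x,\qquad h=\frac{d}{t+1}=x+\frac{\rho}{t+1}.
\end{equation}
Thus $h=\lfloor\frac{2r}{t+2}\rfloor+\frac{2r\bmod(t+2)}{t+1}$.

\begin{theorem}\label{thm-canc}
Fix $r,t\ge3$. As $n\to\infty$,
$$\Omega(n^h)=C_t(n,r)=O\big(n^{\lceil\frac{r}{\lfloor t/2\rfloor+1}\rceil}\big).$$
If $h$ is not an integer, then $C_t(n,r)=\Omega(n^{h+\delta})$ for some $\delta=\delta(r,t)>0$.
\end{theorem}

In place of the last sentence, \cite{ST} has the bound $\Omega\big(n^h(\log n)^{1/(t+1)}\big)$ under the hypothesis $\gcd\big(2r-\lceil\frac{2r-t-1}{t+2}\rceil,t+1\big)=1$. The ceiling here equals $x$, so the hypothesis reads $\gcd(d,t+1)=1$ and implies that $h$ is not an integer. Hence Theorem \ref{thm-canc} contains that bound.

Shangguan and Tamo suggested that $C_t(n,r)=O(n^{\lceil 2r/(t+2)\rceil})$ for all $r,t\ge3$, and asked in particular whether $C_3(n,5)=O(n^2)$. A small change in our proof shows that both statements are false.

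\begin{theorem}\label{thm-odd}
Fix an odd $t\ge3$ and a positive multiple $r$ of $t+2$. Then $C_t(n,r)=\Omega\big(n^{\frac{2r}{t+2}+\delta}\big)$ for some $\delta=\delta(r,t)>0$.
\end{theorem}

\subsection{$t$-union-free $r$-graphs}

\begin{theorem}\label{thm-uf}
Fix $r,t\ge3$. As $n\to\infty$,
$$\Omega\big(n^{\frac{r}{t-1}}\big)=U_t(n,r)=O\big(n^{\lceil\frac{r}{t-1}\rceil}\big).$$
If $(t-1)\nmid r$, then $U_t(n,r)=\Omega\big(n^{\frac{r}{t-1}+\delta}\big)$ for some $\delta=\delta(r,t)>0$.
\end{theorem}

The last sentence implies the bound $\Omega\big(n^{r/(t-1)}(\log n)^{1/(t-1)}\big)$, proved in \cite{ST} when $\gcd(r,t-1)=1$. The exponent $r/(t-1)$ is already implicit in work of Blackburn \cite{Bla}, who applied deletion to random words, as we do. For most parameters \cite{LSZu} gives a sharper result, so the interest of Theorem \ref{thm-uf} lies in its proof.

\medskip

Let us compare the proofs. Without the logarithmic factors, the lower bounds of \cite{ST} come from the deletion method, and our proof that $C_t(n,r)=\Omega(n^h)$ is essentially theirs. The difficult part is the logarithmic factors. They are imported from \cite[Proposition 6]{STsparse}, where an auxiliary hypergraph of forbidden configurations is made linear so that the independence bound of Duke, Lefmann and R\"odl \cite{DLR} applies. That bound depends in turn on the theorem of Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi \cite{AKPSS} on uncrowded hypergraphs. The last theorem now has a simpler proof \cite{DLMVY}, but we need neither the theorem nor the reductions to it.

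For union-free hypergraphs, a better list of forbidden configurations suffices. For cancellative hypergraphs, only one kind of configuration holds the exponent at $h$ when $h$ is not an integer, and it always contains a triangle. A small negative bias on $r$ random bits makes such a configuration less likely by a constant factor, and independent repetition turns this factor into a power of $n$.

This device is due to Conlon, Lee and Sidorenko \cite[Theorems 1.1 and 3.1]{CLS}. They used the weight $1-c\sum_{i<j}z_iz_j$ on $\{\pm1\}^r$ to show that linear hypergraphs of odd girth are not Sidorenko, noted higher-degree versions of this weight, and used tensor powers to improve the deletion bound for every non-Sidorenko hypergraph. What we add is the observation that the relevant cancellative configurations, which need not be linear, contain suitable triangles, together with one weight that handles all of them at once.

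Section \ref{sec-con} states four lemmas and derives the lower bounds from them. The lemmas are proved in Section \ref{sec-lem}, and the upper bounds in Section \ref{sec-up}.

{\it Notations.} We write $[r]=\{1,\ldots,r\}$. Implied constants may depend on all fixed parameters, but not on $n$ or on the alphabet size $q$ introduced below.

\section{Constructions based on random words}\label{sec-con}

Let $q=2^L$ be the largest power of two with $rq\le n$, so that $q=\Theta(n)$, and let $Q=\{\pm1\}^L$. We identify a {\it word} $w\in Q^r$ with the edge $\{(j,w_j):j\in[r]\}$ on the vertex set $[r]\times Q$. The {\it defect} of a tuple of words $(A_1,\ldots,A_e)$ is $er-|A_1\cup\cdots\cup A_e|$. In particular, the defect of a pair is the size of its intersection.

Throughout, $\nu$ denotes a probability distribution on $Q^r$, one for each $q$. The probability of a set of tuples refers to independent samples from $\nu$. The first two lemmas are standard; the first is the deletion method (see \cite{AS}).

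\begin{lemma}\label{lem-del}
Fix $\alpha>0$ and integers $e_1,\ldots,e_\ell\ge2$. For each $i$, let $\ma F_i$ be a set of $e_i$-tuples of words that has probability $O(q^{-(e_i-1)\alpha})$. Assume that $e_1=2$ and that $\ma F_1$ contains all pairs $(w,w)$. Then there is a set of $\Omega(q^\alpha)$ words in which no tuple of distinct words belongs to any $\ma F_i$.
\end{lemma}

\begin{lemma}\label{lem-def}
Fix positive integers $e,m$ and a real $\eta\ge0$. If $\nu(w)\le q^{-r+\eta}$ for every word $w$, then the $e$-tuples of defect at least $m$ have probability $O(q^{-m+e\eta})$.
\end{lemma}

Recall the parameters in \eqref{eq-par}. If $(A_1,\ldots,A_t,B,C)$ satisfies \eqref{eq-bad}, then every vertex of its union lies in some $A_i$ or in $B\cap C$. Therefore
\begin{equation}\label{eq-defect}
\text{its defect is at least } 2r-|B\cap C|.
\end{equation}
Call a tuple satisfying \eqref{eq-bad} {\it critical} if $|B\cap C|=x$ and every two of its $t+2$ words share at most $x$ vertices. Call $\nu$ {\it $(\eta,\gamma)$-good} if $\nu(w)\le q^{-r+\eta}$ for every $w$ and the critical tuples have probability $O(q^{-d-\gamma})$. By \eqref{eq-defect} and Lemma \ref{lem-def}, the uniform distribution is $(0,0)$-good. The main lemma says that one can do better.

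\begin{lemma}\label{lem-bias}
If $\rho\ge1$, then for every $\eta>0$ there is an $(\eta,\gamma)$-good distribution with $\gamma>0$.
\end{lemma}

The following variant is needed only for Theorem \ref{thm-odd}.

\begin{lemma}\label{lem-odd}
The conclusion of Lemma \ref{lem-bias} also holds if $\rho=0$ and $t$ is odd.
\end{lemma}

\subsection{Proofs of Theorems \ref{thm-canc}, \ref{thm-odd} and \ref{thm-uf}, the lower bounds}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-canc}, the lower bounds}]
Forbid the pairs of defect at least $x+1$, the $(t+2)$-tuples of defect at least $d+1$, and the critical tuples. Since $x<r$, all pairs $(w,w)$ are forbidden. A set of words avoiding these tuples is $t$-cancellative. Indeed, any two of its words share at most $x$ vertices, so a solution of \eqref{eq-bad} in distinct words would either be critical, or have $|B\cap C|<x$ and hence defect at least $d+1$ by \eqref{eq-defect}.

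Under an $(\eta,\gamma)$-good distribution, Lemmas \ref{lem-del} and \ref{lem-def} therefore give $C_t(n,r)=\Omega(n^\alpha)$ with
\begin{equation}\label{eq-alpha}
\alpha=\min\Big\{x+1-2\eta,\ \ h+\frac{1-(t+2)\eta}{t+1},\ \ h+\frac{\gamma}{t+1}\Big\}.
\end{equation}
The uniform distribution gives $\alpha=h$, because $h\le x+1$. If $h$ is not an integer, then $1\le\rho\le t$ and $x+1\ge h+\frac1{t+1}$. Lemma \ref{lem-bias} with $\eta=\frac1{2(t+2)}$ then makes all three terms of \eqref{eq-alpha} larger than $h$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-odd}}]
Here $\rho=0$ and $h=x=\frac{2r}{t+2}$. Lemma \ref{lem-odd} with $\eta=\frac1{2(t+2)}$ gives $\alpha>h$ in \eqref{eq-alpha}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-uf}, the lower bounds}]
Let $k=\lceil\frac r{t-1}\rceil$, so that $k-1<\frac r{t-1}$ and $k\le r$. Take $\nu$ uniform, and forbid the $e$-tuples of defect at least $m$ for the following pairs $(e,m)$:
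$$(2,k),\qquad(t+1,\,2r-k+1),\qquad(t+2,\,2r+1),\qquad(2s,\,sr)\quad\text{for }2\le s\le t.$$
By Lemmas \ref{lem-del} and \ref{lem-def}, some $r$-graph $\ma H$ with $\Omega(n^\alpha)$ edges avoids them, where $\alpha$ is the least of the ratios $m/(e-1)$. The first ratio is $k$. The others exceed $\frac r{t-1}$, since for $t\ge3$ we have
$$\frac{2r-k+1}{t}>\frac{2t-3}{t}\cdot\frac r{t-1}\ge\frac r{t-1},\qquad
\frac{2r+1}{t+1}>\frac{2r}{2t-2},\qquad
\frac{sr}{2s-1}>\frac r2\ge\frac r{t-1}.$$
Thus $\alpha\ge\frac r{t-1}$, with strict inequality when $(t-1)\nmid r$.

It remains to check that $\ma H$ is $t$-union-free. Two edges share at most $k-1<\frac r{t-1}$ vertices, so covering an edge takes at least $t$ other edges. Suppose that distinct $\ma A,\ma B\subseteq\ma H$, each with at most $t$ edges, have the same union $W$. We may assume that $\ma B\not\subseteq\ma A$, which forces $|\ma A|=t$. Then $\ma A\not\subseteq\ma B$, which forces $|\ma B|=t$. Put $s=|\ma A\setminus\ma B|=|\ma B\setminus\ma A|$.
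\begin{itemize}
\item If $s=1$, then a vertex of $W$ outside the $t-1$ common edges lies in both remaining edges. So $|W|\le(t-1)r+k-1$, and the $t+1$ edges of $\ma A\cup\ma B$ have defect at least $2r-k+1$.
\item If $s\ge2$ and $|W|<tr$, then any $t+2$ edges of $\ma A\cup\ma B$ have defect at least $2r+1$.
\item If $s\ge2$ and $|W|=tr$, then $\ma A$ and $\ma B$ are both partitions of $W$. So the $2s$ edges of $\ma A\triangle\ma B$ span exactly $sr$ vertices and have defect $sr$.
\end{itemize}
Each case gives a forbidden tuple, a contradiction.
\end{proof}

\section{Proofs of Lemmas \ref{lem-del}--\ref{lem-odd}}\label{sec-lem}

\subsection{Proofs of Lemmas \ref{lem-del} and \ref{lem-def}}

\begin{proof}[\textbf{Proof of Lemma \ref{lem-del}}]
Draw $M=\lfloor cq^\alpha\rfloor$ words independently, where $0<c<1$. The expected number of forbidden tuples with distinct indices is $\sum_iO(M^{e_i}q^{-(e_i-1)\alpha})=O(cM)$, which is at most $M/2$ if $c$ is a small enough constant. Fix an outcome with at most $M/2$ such tuples and delete one index from each. At least $M/2$ words remain, and they are distinct because equal pairs are forbidden.
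\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem-def}}]
First let $\nu$ be uniform, and reveal the $er$ symbols one at a time. The defect counts the symbols that repeat an earlier symbol in the same coordinate. Given the past, each symbol does so with probability at most $e/q$. Hence the defect is at least $m$ with probability at most $\binom{er}{m}(e/q)^m$. For general $\nu$, each $e$-tuple is at most $q^{e\eta}$ times as likely as in the uniform case.
\end{proof}

\subsection{Proof of Lemma \ref{lem-bias}}

{\it The distribution.} Fix $0<\eps\le2^{-d-1}$ with $1+2^r\eps\le2^\eta$. For $z\in\{\pm1\}^r$ and $S\subseteq[r]$, write $z_S=\prod_{j\in S}z_j$, and set
$$\mu(z)=2^{-r}\Big(1-\eps\sum_{|S|>x}z_S\Big).$$
Since $d\ge r$, we have $0\le\mu(z)\le2^{-r+\eta}$. The functions $z_S$ are orthonormal under the uniform measure, so $\mu$ is a probability distribution and
\begin{equation}\label{eq-mom}
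\E_\mu[z_S]=\begin{cases}1&\text{if }S=\emptyset,\\0&\text{if }1\le|S|\le x,\\-\eps&\text{if }|S|>x.\end{cases}
\end{equation}
View a word as an $r\times L$ matrix of signs whose rows are its symbols. Let $\nu$ be the distribution in which the $L$ columns are independent samples from $\mu$. Then $\nu(w)\le q^{-r+\eta}$ for every $w$.

\medskip
\noindent{\it Patterns.} Record a critical tuple by a multigraph $G$ on $t+2$ nodes named $A_1,\ldots,A_t,B,C$. We call its edges {\it links} and colour them with the coordinates $j\in[r]$, as follows. If the words $B$ and $C$ agree in coordinate $j$, join them by a link of colour $j$. Otherwise use \eqref{eq-bad} to join each of $B,C$, by a link of colour $j$, to one $A_i$ that agrees with it in coordinate $j$. These two $A_i$ are necessarily different. The resulting {\it pattern} $G$ has the following properties.
\begin{itemize}
\item[$(a)$] There are $x$ links between $B$ and $C$, and each of $B,C$ sends $r-x$ links to $\{A_1,\ldots,A_t\}$. There are no other links, so there are $d$ in all.
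\item[$(b)$] The links at any node have distinct colours.
\item[$(c)$] Any two nodes are joined by at most $x$ links.
\end{itemize}

For a pattern $G$, assign independent samples $z^v$ from $\mu$ to its nodes $v$. Let $p(G)$ be the probability that $z^u_j=z^v_j$ whenever $uv$ is a link of colour $j$. Independent words from $\nu$ satisfy the same equalities with probability $p(G)^L$, and there are at most $(t^2+1)^r$ patterns. So it suffices to prove that every pattern satisfies
\begin{equation}\label{eq-goal}
2^dp(G)<1.
\end{equation}
Indeed, we can then define $\gamma>0$ with $p(G)\le2^{-d-\gamma}$ for all $G$, and the critical tuples have probability $O(q^{-d-\gamma})$.

\medskip
\noindent{\it The expansion.} The indicator of $z^u_j=z^v_j$ is $(1+z^u_jz^v_j)/2$. Multiply these over the $d$ links and expand. By independence and $(b)$,
\begin{equation}\label{eq-exp}
2^dp(G)=\sum_{F}\ \prod_v\E_\mu\big[z_{S(F,v)}\big],
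\end{equation}
where $F$ runs over the $2^d$ sets of links and $S(F,v)$ is the set of colours of the links of $F$ at $v$. Note that $|S(F,v)|$ is the degree of $v$ in $F$. By \eqref{eq-mom}, a set $F$ touching exactly $m$ nodes contributes $(-\eps)^m$ if all of them have degree greater than $x$ in $F$, and contributes $0$ otherwise.

The empty set contributes $1$. Sets touching two nodes contribute $0$ by $(c)$. Sets touching three nodes contribute $0$ or $-\eps^3$, and we claim that the value $-\eps^3$ occurs. By $(a)$, the degrees of $A_1,\ldots,A_t$ sum to $2(r-x)=tx+\rho>tx$, so some $A_i$ has degree greater than $x$. By $(c)$, it is joined to both $B$ and $C$. As $B$ and $C$ are joined by $x$ links, the set of all links among $A_i,B,C$ gives each of these nodes degree greater than $x$. This proves the claim. Every remaining set contributes at most $\eps^4$, so
$$2^dp(G)\le1-\eps^3+2^d\eps^4\le1-\eps^3/2,$$
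which proves \eqref{eq-goal}.\qed

\subsection{Proof of Lemma \ref{lem-odd}}

Here $x=2r/(t+2)\ge1$. Repeat the preceding proof, with the same $\eps$ and with
$$\mu(z)=2^{-r}\Big(1-\eps^3\sum_{|S|=x}z_S-\eps\sum_{|S|>x}z_S\Big).$$
Only \eqref{eq-goal} needs a new argument. In \eqref{eq-exp}, a node touched by $F$ now gives the factor $0$, $-\eps^3$ or $-\eps$ according as its degree in $F$ is less than, equal to or greater than $x$. Thus a set touching two nodes contributes at most $\eps^6$ by $(c)$, a set touching three nodes contributes at most $0$, and a set touching more nodes contributes at most $\eps^4$. If some $A_i$ has degree greater than $x$ in $G$, then $2^dp(G)\le1-\eps^3+2^d\eps^4<1$ as before.

Otherwise every $A_i$ has degree exactly $x$, since these degrees sum to $tx$. The node $B$ sends them $r-x=tx/2$ links, and this is not a multiple of $x$ because $t$ is odd. So some $A_i$ is joined to both $B$ and $C$, and the set of all links among $A_i,B,C$ contributes $(-\eps^3)(-\eps)^2=-\eps^5$. A set touching four or more nodes touches two of $A_1,\ldots,A_t$, so it now contributes at most $\eps^6$. Hence $2^dp(G)\le1-\eps^5+2^d\eps^6<1$.\qed

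\section{Proofs of Theorems \ref{thm-canc} and \ref{thm-uf}, the upper bounds}\label{sec-up}

The first proof keeps the covering step of \cite{ST}. A single labelling replaces the iterated removal of edges and the reduction to a divisible case used there.

\begin{proof}[\textbf{Proof of Theorem \ref{thm-canc}, the upper bound}]
Let $s=\lfloor t/2\rfloor$ and $k=\lceil\frac r{s+1}\rceil$, and let $\ma H$ be a $t$-cancellative $r$-graph on $n$ vertices with at least $t+2$ edges. Call a $k$-set {\it rare} if it lies in at most two edges. Label each edge with one of its $k$-subsets, choosing a rare one whenever possible. A rare set labels at most two edges.

Suppose that a set $X$ that is not rare labels two edges $B\ne C$. Then every $k$-subset of $B$ or of $C$ lies in an edge other than $B$ and $C$. Since $r-k\le sk$, the set $B\setminus X$ is covered by $s$ of the $k$-subsets of $B$, and likewise for $C$. So $B\triangle C$ is covered by at most $2s\le t$ edges other than $B$ and $C$. Adding further edges until there are exactly $t$ gives \eqref{eq-bad}, a contradiction. Thus no label is used more than twice, and $|\ma H|\le2\binom nk$.
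\end{proof}

The second proof is the classical argument for cover-free families \cite{EFF}, included for completeness.

\begin{proof}[\textbf{Proof of Theorem \ref{thm-uf}, the upper bound}]
Let $k=\lceil\frac r{t-1}\rceil$, and let $B$ be an edge of a $t$-union-free $r$-graph $\ma H$ on $n$ vertices. Cover $B$ by $t-1$ of its $k$-subsets. If each of them lay in another edge, then a family $\ma A$ of at most $t-1$ other edges would cover $B$, and $\ma A$ and $\ma A\cup\{B\}$ would have the same union. So every edge has a $k$-subset that lies in no other edge, and $|\ma H|\le\binom nk$.
\end{proof}

\end{document}
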